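\documentclass[prd,aps,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Absence of disorder-induced confinement in chirally symmetric
three-dimensional QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that fermion damping by static disorder produces
a logarithmic confining potential in non-compact QED$_3$ while chiral
symmetry stays unbroken. We examine this at the leading order of
$1/N$, with the disorder-averaged polarization treated exactly. Using
a mod 2 index tied to the parity anomaly, we prove that in a
homogeneous and isotropic random scalar potential of any strength the
static density response of a Dirac cone is at least $c|\bq|$, with a
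universal constant $c$. The potential between static charges is then
bounded, and it remains bounded without isotropy. For general chirally
symmetric disorder, including random mass and random vector potential,
we prove that the logarithm is absent whenever the ensemble is ergodic
and time-reversal invariant on average.
\end{abstract}

\pacs{11.10.Kk, 11.30.Rd, 12.20.Ds, 71.23.An}

\maketitle

Quantum electrodynamics in three space-time dimensions (QED$_3$) serves
two purposes. In particle physics it is a tractable setting in which to
ask how confinement is related to dynamical chiral symmetry breaking
\cite{Pisarski,Appelquist,Burden,Maris}. In condensed matter physics it
is used to describe cuprates and Dirac spin liquids \cite{LNW,Ran},
where quenched disorder is always present.

The mechanism of confinement depends on the version of the theory. The
pure compact theory is confined by instantons \cite{Polyakov}. The
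non-compact theory, which is our subject, has only the logarithmic
Coulomb potential of two space dimensions. Burden \emph{et al.}
\cite{Burden} showed that vacuum polarization multiplies this logarithm
by $1/[1+\Pi(0)]$. Massless fermions make $\Pi(0)$ infinite, while a
dynamically generated mass makes it finite \cite{Maris}. In the clean
theory, confinement and chiral symmetry breaking thus go together.

Wang, Wang, Li and Liu \cite{WWLL} asked whether disorder can separate
the two. They modeled elastic scattering by a constant damping rate
$\Gamma$ and concluded that massless fermions become logarithmically
confined. As we explain near the end, their logarithm belongs to the
spatial part of the gauge propagator, which a static charge does not
feel. This does not dispose of their question. A constant $\Gamma$
builds in a nonzero density of states and misses localization, and
localized fermions have a finite polarizability \cite{FIC}, which is
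exactly the condition for the logarithm to survive. Later studies of
disordered QED$_3$ \cite{GGR,TS,ZWL} expand in weak disorder. For
generic disorder they find a flow to strong coupling, whose end point
is beyond their reach \cite{TS}.

There are reasons to expect topology to decide the matter. A single
Dirac cone carries the parity anomaly \cite{Redlich}. Sigma-model,
spectral-flow and numerical arguments indicate that it cannot be
localized by a scalar potential \cite{OGM,Ryu,Bardarson,NKR}, or by
disorder that is time-reversal invariant on average
\cite{LFSG,FuKane,Fulga}. These works concern transport. For equal-time
correlations, a rule that anomalies enforce slow decay in disordered
systems was recently proposed without proof \cite{Panahi}. Rigorous
topological lower bounds on the structure factor and the electric
susceptibility are known for gapped Chern insulators
\cite{OnishiFu,Bounds}. They are of order $q^2$ and so are compatible
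with confinement. To our knowledge, no bound that excludes confinement
has been obtained for disordered Dirac fermions.

In this paper we derive such bounds, with no expansion in the disorder
and no assumption about localization or the density of states. We show
that scalar disorder can reduce the screening power of the clean
massless theory by at most a universal factor. We also show that the
logarithm stays absent for general chirally symmetric disorder under a
natural statistical hypothesis.

We take $N$ flavors of four-component fermions with
\begin{equation}
\mathcal{L}=-\frac14F_{\mu\nu}^2+\sum_{i=1}^N\Big[\bar\psi_i
(i\partial\!\!\!/-eA\!\!\!/)\psi_i-\psi_i^\dagger(W\otimes1)\psi_i\Big],
\end{equation}
where $\gamma_\mu=(\sigma_3,i\sigma_1,i\sigma_2)\otimes\sigma_3$. The
coupling $\alpha=Ne^2$ is fixed and $N$ is large, so no mass is
generated dynamically. The chiral group $U(2)$ of a flavor acts on the
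second tensor factor, and $W\otimes1$ is the most general static
potential that respects it. After a constant spinor rotation, each
flavor consists of two identical cones with Hamiltonian
\begin{equation}
H=H_0+W,\quad H_0=\bm\sigma\cdot\mathbf p,\quad
W=U+\mathbf a\cdot\bm\sigma+M\sigma_3 .
\end{equation}
The Fermi energy is absorbed in $U(\bx)$. Time reversal maps $W$ to
$\widetilde W=U-\mathbf a\cdot\bm\sigma-M\sigma_3$.

We assume throughout that each sample $W(\bx)$ is locally bounded and
that the ensemble is homogeneous, meaning that its law is translation
invariant. Local boundedness makes $H$ essentially self-adjoint on
smooth spinors of compact support. Indeed, if $H^\dagger\psi=\pm i\psi$,
then $\|\phi\psi\|\le\|(\bm\sigma\cdot\nabla\phi)\psi\|$ for every
cutoff function $\phi$, which forces $\psi=0$.

Let $P$ project on $H\le0$ and let $Q=1-P$. We write $\|Y\|$ for the
operator norm, $\|Y\|_2$ for the Hilbert--Schmidt norm, and
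\begin{equation}
\|Y\|_\av^2=\overline{\|Y1_D\|_2^2}
\end{equation}
for its averaged square per unit area. Here $D$ is a unit square and
the bar is the disorder average. The static density response of one
cone at zero temperature is
\begin{equation}\label{chi}
\chi(\bq)=\int_0^\infty\! dt\,\big\|e^{-t|H|/2}[P,e^{i\bq\cdot\bx}]
e^{-t|H|/2}\big\|_\av^2 ,
\end{equation}
and the value $+\infty$ is allowed. This is the Lindhard sum of
$|\langle b|e^{i\bq\cdot\bx}|a\rangle|^2/|E_b-E_a|$ over exact
eigenstates on opposite sides of the Fermi level, so it contains all
self-energy and vertex corrections due to disorder. The thermodynamic
response has an additional non-negative term from states exactly at the
Fermi level, which would only strengthen our bounds.

In all the ensembles considered below, $W$ and $\widetilde W$ have the
same law. The static density--current response is odd under time
reversal, so it averages to zero and $A_0$ does not mix with
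$\mathbf A$. The energy needed to separate two opposite static charges
of size $1/q_c$ is then
\begin{equation}\label{V}
V(\mathbf r)=e^2\int_{|\bq|<q_c}\frac{d^2\bq}{(2\pi)^2}\,
\frac{1-\cos\bq\cdot\mathbf r}{q^2+2\alpha\chi(\bq)} .
\end{equation}
This is the potential of Refs.~\cite{Burden,Maris,WWLL}, with
$\Pi=2\alpha\chi/q^2$. For $W=0$ one has $\chi=q/16$ and
$\Pi=\alpha/8q$. If the flavors see independent samples, the flavor sum
itself performs the disorder average at large $N$. If they share one
sample, $W$ should be read as the screened potential, and averaging
$\chi$ first is the customary approximation. Our results are exact
statements about Eqs.~(\ref{chi}) and (\ref{V}). Below, $C$ denotes
numerical constants.

(A) \emph{Let $W=U$ be any homogeneous scalar disorder. Then
$V(\mathbf r)$ has a finite limit as $r\to\infty$, and}
\begin{equation}\label{A1}
V(\mathbf r)\le Ce^2\ln(2+q_c/\alpha).
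\end{equation}
\emph{If the ensemble is also isotropic, then for all $q>0$ and $r>0$}
\begin{equation}\label{A2}
\chi(q)\ge cq,\qquad
|V(\infty)-V(r)|\le\frac{e^2}{2\sqrt{\pi c\alpha r}},
\end{equation}
\emph{with $c=10^{-5}$.}

(B) \emph{Let $W$ be any homogeneous ergodic disorder with the same law
as $\widetilde W$. Then $\chi(\bq)/q^2\to\infty$ as $\bq\to0$ along
every line through the origin, with at most one exception, and}
\begin{equation}\label{B1}
\lim_{r\to\infty}V(\mathbf r)/\ln r=0 .
\end{equation}
\emph{If the ensemble is also isotropic, then}
\begin{equation}\label{B2}
\int_0^1\frac{\chi(q)}{q^2}\,dq=\infty .
\end{equation}

The derivation begins with an index for a single sample. Attach to the
fermion an auxiliary spin with Pauli matrices $\bm\tau$, on which $H$
acts trivially, and probe it with a skyrmion of radius $L$:
\begin{gather}
Z=\mathbf n\cdot\bm\tau,\quad
\mathbf n=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,
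\cos\vartheta),\nonumber\\
\vartheta=\pi(1-|\bx|/L)_+ .
\end{gather}
Here $\varphi$ is the polar angle of $\bx$ and $(x)_+=\max(x,0)$. The
field $\mathbf n$ has degree $\pm1$ and Lipschitz constant $\pi/L$, and
$\mathbf m=\mathbf n-(0,0,1)$ vanishes for $|\bx|\ge L$. One finds
\begin{equation}\label{sky}
\|[H,Z]\|\le\frac{2\pi}{L},\qquad
\int d^2\bx\,\mathbf m^2=\Big(2\pi-\frac8\pi\Big)L^2 ,
\end{equation}
because $[H,Z]=-i\bm\sigma\cdot\nabla Z$ does not involve $W$. We study
\begin{equation}
X=PZP+Q\tau_3=\tau_3+P(Z-\tau_3)P .
\end{equation}
Quantities for $W=0$ will carry the label $0$. Operators of this kind,
and their mod 2 indices, are familiar from the theory of topological
insulators \cite{AS,HL,SB,KK}. Here, however, there is neither a gap
nor a mobility gap.

We first show that $X-X_0$ is compact. For a Lipschitz function $\phi$
of compact support and $z=\pm i\omega$,
\begin{multline}
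(H-z)^{-1}\phi-\phi(H_0-z)^{-1}\\
=(H-z)^{-1}(i\bm\sigma\cdot\nabla\phi-W\phi)(H_0-z)^{-1}.
\end{multline}
The right side is compact by Rellich's theorem, and its norm is
$O(\omega^{-2})$. Since
$\arctan E=\int_1^\infty d\omega\,\mathrm{Re}\,(E-i\omega)^{-1}$, it
follows that $(\arctan H)\phi-\phi\arctan H_0$ is compact. The same
identity shows that $(H-i)^{-1}\phi$ is compact. Hence so is
$g(H)\phi$ for every bounded $g$ that vanishes at infinity. Now
$P=\frac12-\frac1\pi\arctan H+g(H)$ with such a $g$, so
$P\phi\simeq\phi P_0$, where $\simeq$ means equality up to a compact
operator. Taking adjoints, and using the case $W=0$ as well, gives
$P\phi\simeq\phi P\simeq P_0\phi\simeq\phi P_0$. With $\phi=m_a$ we get
\begin{equation}\label{compact}
X\simeq X_0,\qquad X^2\simeq1+(Z^2-1)P_0=1 .
\end{equation}
In particular, $X$ has a finite-dimensional kernel, and zero is not an
accumulation point of its spectrum.

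For projections $E\simeq E'$, the relative index is
\begin{multline}
\ind(E,E')=\dim(\mathrm{Ran}\,E\cap\ker E')\\
-\dim(\ker E\cap\mathrm{Ran}\,E').
\end{multline}
It is additive and changes sign under $(E,E')\to(1-E,1-E')$. It is
unchanged by a common unitary or antiunitary conjugation and by
norm-continuous deformations \cite{ASS}. We need one classical result,
the index theorem for the Dirac operator on the plane
\cite{Atiyah,Connes}. Let $u=(p_1+ip_2)/|\mathbf p|$, and let $B(\bx)$
be a continuous field of projections that is constant outside a disc.
Then $\ind(B,u^\dagger Bu)$ equals the Chern number of $B$, up to a
sign convention. With position and momentum interchanged, this is the
flux-insertion formula for the Hall conductance \cite{BES}.

Take $B=(1+Z)/2$ and $B'=u^\dagger Bu$. The isometry
$f\mapsto(f,-uf)/\sqrt2$ onto $\mathrm{Ran}\,P_0$ turns $P_0ZP_0$ into
$B+B'-1$. The kernel of this operator is the direct sum of
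$\mathrm{Ran}\,B\cap\ker B'$ and $\ker B\cap\mathrm{Ran}\,B'$, whose
dimensions differ by $\ind(B,B')=\pm1$. Therefore $d=\dim\ker X_0$ is
odd.

Let $E_\pm$ be the positive and negative spectral projections of $X$.
By Eq.~(\ref{compact}), $E_\pm\simeq E_\pm^0$, and we can define
\begin{align}
\nu(W)&=\ind(E_+,E_+^0)-\ind(E_-,E_-^0)\nonumber\\
&=2\ind(E_+,E_+^0)+\dim\ker X-d .\label{nu}
\end{align}
The antiunitary operator $\sigma_2\tau_2K$, with $K$ complex
conjugation, reverses $\mathbf p$, $\bm\sigma$ and $\bm\tau$. It maps
$X(W)$ to $-X(\widetilde W)$ and $X_0$ to $-X_0$, so
\begin{equation}\label{odd}
\nu(\widetilde W)=-\nu(W).
\end{equation}
On the other hand, $(PZP)^2=P-PZQZP$. If $\|QZP\|<1$, then $X$ is
invertible, and Eq.~(\ref{nu}) shows that $\nu$ is odd. For a scalar
potential $\widetilde W=W$ and $\nu=0$, so we conclude that
\begin{equation}\label{one}
\|QZP\|=1\quad\text{for every scalar }W\text{ and every }L .
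\end{equation}
However smooth the skyrmion is, it takes some occupied state entirely
out of the Fermi sea.

The particle--hole pair so created has low energy. The $t$-derivative
of $e^{-t|H|}QZPe^{-t|H|}$ is $-e^{-t|H|}Q[H,Z]Pe^{-t|H|}$, so by
Eq.~(\ref{sky}), for any $W$,
\begin{equation}\label{slow}
\big\|e^{-t|H|}QZPe^{-t|H|}\big\|\ge\|QZP\|-2\pi t/L .
\end{equation}
One pair of energy $1/L$ in each area $L^2$ suggests $\chi\sim1/L$ at
$q\sim1/L$. To turn this into a bound at a given momentum, we introduce
\begin{equation}
s_\Omega(\bk)=\big\|w[P,e^{i\bk\cdot\bx}]w\big\|_\av,\quad
w=\Big(1+\frac{H^2}{\Omega^2}\Big)^{-1/4}.
\end{equation}

The operators inside $\|\cdot\|_\av$ are covariant: translating the
operator is the same, up to a phase, as translating the sample.
Splitting the plane into unit squares and using homogeneity gives
$\|Y^\dagger\|_\av=\|Y\|_\av$. Consequently $s_\Omega$ and $\chi$ are
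even in $\bk$, and a bounded covariant factor on either side of $Y$ can
be estimated by its operator norm. Covariant operators of finite norm
form a Hilbert space, on which left and right multiplication by
functions of $H$ commute (see, e.g., Ref.~\cite{BGKS}). We need three
properties of $s_\Omega$.

The first is
\begin{equation}\label{p1}
s_\Omega(\bk)^2\le\Omega\,\chi(\bk).
\end{equation}
Suppose that $\chi(\bk)$ is finite. Then
$e^{-t|H|}[P,e^{i\bk\cdot\bx}]e^{-t|H|}$ has finite norm for all $t>0$.
The spectral theorem represents $s_\Omega^2$ and $\chi$ as integrals of
$w(E)^2w(E')^2$ and $1/(|E|+|E'|)$ against one positive measure. Thus
Eq.~(\ref{p1}) follows from $(1+x^2)(1+y^2)\ge(x+y)^2$.

The second is an approximate triangle inequality,
\begin{equation}\label{p2}
s_\Omega\Big(\sum_{i=1}^j\bk_i\Big)\le
\Big(1+\frac{\sum_i|\bk_i|}{2\Omega}\Big)\sum_{i=1}^js_\Omega(\bk_i).
\end{equation}
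To see it, note that
$H_{\bk}=e^{-i\bk\cdot\bx}He^{i\bk\cdot\bx}=H+\bm\sigma\cdot\bk$ obeys
$H_{\bk}^2+\Omega^2\le(1+k/\Omega)^2(H^2+\Omega^2)$. The square root is
operator monotone, so
$\|w^{-1}e^{i\bk\cdot\bx}w\|\le(1+k/\Omega)^{1/2}$. Now expand the
commutator of $P$ with $\prod_ie^{i\bk_i\cdot\bx}$ by the Leibniz rule,
and insert $w^{-1}w$ on both sides of each $[P,e^{i\bk_i\cdot\bx}]$.
Estimating the two outer factors and using
$\sqrt{(1+x)(1+y)}\le1+(x+y)/2$ gives Eq.~(\ref{p2}).

The third is a Plancherel formula. For a function $f$ whose Fourier
transform $\hat f$ is bounded and has compact support,
\begin{equation}\label{p3}
\overline{\|w[P,f]w\|_2^2}=\int\frac{d^2\bk}{(2\pi)^2}\,
|\hat f(\bk)|^2s_\Omega(\bk)^2 .
\end{equation}
Indeed, $\|Y\|_2^2=\int d^2\by\,\|Y1_{D+\by}\|_2^2$. Under the average,
homogeneity lets us move the shift $\by$ from $D$ to $f$, which
multiplies $\hat f$ by $e^{i\bk\cdot\by}$. Applying Plancherel's theorem
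in $\by$ to each matrix element gives Eq.~(\ref{p3}).

We now combine these facts. Given a momentum $R>0$, choose
\begin{equation}
\Omega=\frac R2,\quad L=\frac{12\pi}{R},\quad
S(R)=\sup_{|\bk|\le R}s_{R/2}(\bk).
\end{equation}
Let $\rho=|h|^2$, where $\hat h(\bk)\propto(1-4k^2/R^2)_+$ and
$\int\rho=1$. Then $|\hat\rho|\le1$, $\hat\rho$ vanishes for $k>R$, and
$\int\bx^2\rho=24/R^2$. The smoothed skyrmion $Z'=Z*\rho$ therefore
satisfies $\|Z-Z'\|\le\pi\sqrt{24}/(RL)$. Since $\ln(1+x^2)\le|x|$, we
have $e^{-|H|/(2R)}\le w\le1$. Equation (\ref{slow}) at $t=1/(2R)$ then
yields
\begin{align}
\|wQZ'Pw\|&\ge\|QZP\|-\frac{\pi(1+\sqrt{24})}{RL}\nonumber\\
&\ge\|QZP\|-\tfrac12 .
\end{align}
The commutator $[P,Z']$ consists of two mutually adjoint off-diagonal
blocks, and $\mathrm{tr}\,\tau_a\tau_b=2\delta_{ab}$. Hence
\begin{align}
\|wQZ'Pw\|^2&\le\tfrac12\|w[P,Z']w\|_2^2\nonumber\\
&=\sum_{a=1}^3\|w[P,m_a*\rho]w\|_2^2 .
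\end{align}
We average this with Eq.~(\ref{p3}) and use
$\int\mathbf m^2<(75/R)^2$, which follows from Eq.~(\ref{sky}). The
outcome, valid for every homogeneous ensemble, is
\begin{equation}\label{master}
\overline{\big(\|QZP\|-\tfrac12\big)_+^2}\le\big[75\,S(R)/R\big]^2 .
\end{equation}

For scalar disorder, Eqs.~(\ref{one}) and (\ref{master}) give
\begin{equation}\label{S}
S(R)\ge R/150\quad\text{for all }R>0 .
\end{equation}
In any isotropic ensemble $s_\Omega(\bk)$ depends only on $k$. Every
vector of length at most $2q$ is a sum of two vectors of length $q$, so
Eqs.~(\ref{p1}) and (\ref{p2}) imply
\begin{equation}\label{iso}
S(2q)\le4s_q(q)\le4\sqrt{q\,\chi(q)} .
\end{equation}
Comparison with Eq.~(\ref{S}) shows that $\chi(q)\ge q/90000$, which
proves the first bound in Eq.~(\ref{A2}). The second follows from
$|J_0(x)|\le\sqrt{2/(\pi x)}$ and
\begin{equation}
|V(\infty)-V(r)|\le\frac{e^2}{2\pi}\int_0^\infty
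\frac{|J_0(qr)|\,dq}{q+2c\alpha}.
\end{equation}

Without isotropy, we show that $\chi$ can be small only on a small set.
For $\varepsilon>0$ let
\begin{equation}
G=\{\bk:\ k\le R,\ \chi(\bk)\le\varepsilon R\}=-G ,
\end{equation}
and suppose that its area is $\beta R^2$ with $0<\beta\le\pi$. We claim
that every $\bk$ with $0<k\le R$ is a sum of $j\le C/\beta$ elements of
$G$.

By Fubini's theorem, some line parallel to $\bk$ meets $G$ in a set of
length at least $\beta R/2$. Subtracting one point of that set gives a
set $J\subset[-2R,2R]$ of the same length, such that
$\pm t\bk/k\in G+G$ for all $t\in J$. Pick $b\in J$ with
$|b|\ge\frac12\sup_J|t|$, so that $\beta R/8\le|b|\le2R$. Reduction
modulo $b$ is at most four-to-one on $J$, apart from endpoints. The
image of $J$ thus fills at least a fraction $\beta/16$ of the circle.
By Kneser's theorem \cite{Kneser}, measurable subsets of a circle whose
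fractions add up to more than one have the whole circle as their
sumset. With $l=\lfloor16/\beta\rfloor+1$ we can therefore write
\begin{equation}
k=t_1+\dots+t_l+l'b,\qquad t_i\in J ,
\end{equation}
where the integer $l'$ obeys $|l'|\le8/\beta+2l$. This proves the
claim.

Let $j$ now be the largest number of terms needed. Equations
(\ref{p1}), (\ref{p2}) and (\ref{S}) give
$1/150\le j(1+j)\sqrt{\varepsilon/2}$, and hence
$\beta\le C\varepsilon^{1/4}$. Integrating separately over $G$ and its
complement, and choosing $\varepsilon=(R/\alpha)^{4/5}$, we find
\begin{equation}
\int_{R/2<q\le R}\frac{d^2\bq}{q^2+2\alpha\chi}
\le4\beta+\frac{\pi R}{2\alpha\varepsilon}
\le C\Big(\frac R\alpha\Big)^{1/5}.
\end{equation}
These contributions are summable over the dyadic shells with
$R\le\alpha$. Each remaining shell contributes at most $2\pi\ln2$. This
proves Eq.~(\ref{A1}), and the Riemann--Lebesgue lemma gives the limit
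$V(\infty)$. The proof of (A) is complete.

Statement (A) also holds at temperature $T>0$. The thermal response is
at least the average of Eq.~(\ref{chi}) over the Fermi energy, weighted
by minus the derivative of the Fermi function \cite{Maldague}. Our
bounds do not depend on the Fermi energy, and $1/(q^2+2\alpha\chi)$ is
convex in $\chi$.

We turn to (B), where $\nu$ need not vanish in a given sample. The idea
that a symmetric ensemble cannot select one of two topological sectors
is that of Refs.~\cite{FuKane,Fulga}, and Eq.~(\ref{master}) lets us
make it quantitative. Set $\lambda=51/50$ and $R_j=R_0\lambda^{-j}$. We
claim that for every $R_0>0$
\begin{equation}\label{div}
\sum_{j\ge0}S(R_j)^2/R_j^2=\infty .
\end{equation}

Suppose that the sum is finite. Let $Z_{L,\by}$ be the skyrmion of
radius $L$ centered at $\by$, and put $L_j=12\pi/R_j$. By
Eq.~(\ref{master}), the probability that
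$\|QZ_{L_j,0}P\|\ge\frac34$ is at most $[300\,S(R_j)/R_j]^2$. By the
Borel--Cantelli lemma, almost every sample has
$\|QZ_{L_j,0}P\|<\frac34$ for all large $j$. Moreover,
\begin{equation}
\|Z_{L,\by}-Z_{L_j,0}\|\le2\pi/50<\tfrac14
\end{equation}
whenever $L_j\le L\le L_{j+1}$ and $|\by|\le L_j/50$. So $X$ is
invertible, and $\nu$ is odd, on the connected union of these parameter
regions with $j$ large.

On that union the projections $E_\pm$ vary continuously in norm. So do
$E_\pm^0$, because dilations and translations commute with $P_0$ and
leave the spectrum of $X_0$ fixed. Thus $\nu$ is constant there. As
$L\to\infty$ it tends to an odd integer $\nu_\infty(W)$ that does not
depend on $\by$. This limit is a translation-invariant function of the
sample, so by ergodicity it takes one value almost surely. By
Eq.~(\ref{odd}) and the symmetry of the ensemble, that value is zero.
This contradiction proves Eq.~(\ref{div}).

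In the isotropic case, Eqs.~(\ref{iso}) and (\ref{div}) give
$\sum_j\chi(q_j)/q_j=\infty$ for every sequence
$q_j=q_0\lambda^{-j}$. Integrating with the measure $dq_0/q_0$ over
$[1/\lambda,1]$ yields Eq.~(\ref{B2}).

In general, suppose that $\chi(\bq)/q^2$ stayed bounded along sequences
tending to zero on two different lines. Any $\bk$ is a limit of integer
combinations of one vector from each sequence, with total length
$O(k)$. Also, $s_\Omega$ is lower semicontinuous in $\bk$ by Fatou's
lemma. Equations (\ref{p1}) and (\ref{p2}) would then give
$S(R)^2=O(R^3)$, contrary to Eq.~(\ref{div}). This proves the first
assertion of (B). By dominated convergence, the angular average
$\eta(q)$ of $q^2/(q^2+2\alpha\chi)$ tends to zero as $q\to0$. Then
Eq.~(\ref{B1}) follows from
\begin{equation}
V(\mathbf r)\le\frac{e^2}{2\pi}\Big[\frac14
+2\int_{1/r}^{q_c}\eta(q)\frac{dq}{q}\Big],
\end{equation}
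which holds for $r>1/q_c$.

We can now see where the constant damping rate fits in. Let $U$ be
uniform in space, with a Lorentzian distribution of width $\Gamma$. As
in the Lloyd model \cite{Lloyd}, contour integration replaces
$i\omega_n$ by $i\omega_n+i\Gamma\,\mathrm{sgn}\,\omega_n$ in any
product of propagators at one frequency. The static bubble of
Ref.~\cite{WWLL} is therefore exact for a particular ensemble covered
by (A). Cutting the distribution off at $|U|=\Lambda\gg\Gamma$ gives
\begin{equation}
2\alpha\chi(0)=\frac{\alpha}{\pi}\overline{|U|}
\approx\frac{2\alpha}{\pi^2}\Gamma\ln\frac\Lambda\Gamma ,
\end{equation}
which is the temporal polarization found there. That work discarded the
temporal component because it is screened, and inserted the spatial
one, $\alpha q^2/(3\pi^2\Gamma)$, into the potential. But a charge at
rest couples only to $A_0$. The spatial component is the orbital
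diamagnetism of a broadened Dirac point (compare Ref.~\cite{KA}), and
its logarithm acts between stationary currents. A conserved stationary
current of bounded support has zero spatial integral, so the leading
logarithm cancels between such currents as well.

The hypotheses of (A) and (B) cannot simply be dropped. Let $M$ be
uniform and equal to $\pm m$ with equal probability. This ensemble is
homogeneous, isotropic and time-reversal invariant on average, but it
is neither scalar nor ergodic. It has $\chi\approx q^2/(12\pi m)$ at
small $q$, and it confines. It is the mechanism of Maris \cite{Maris}
in another form, since the chiral symmetry breaking term
$m\bar\psi\psi$ gives the two cones of a flavor opposite values of $M$.
The power of $q$ in Eq.~(\ref{A2}) is also optimal, as the clean theory
shows. We have not optimized $c$, whose best value lies between
$10^{-5}$ and $1/16$.

In summary, we have shown that the parity anomaly sets a lower bound on
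static screening in disordered non-compact QED$_3$. Homogeneous scalar
disorder of any strength leaves the potential between charges bounded,
and in the isotropic case the density response keeps a universal
fraction of its clean value at every momentum. For general chirally
symmetric disorder that is ergodic and time-reversal invariant on
average, the coefficient of the confining logarithm vanishes, although
our argument does not exclude slower growth. At the leading order of
$1/N$, disorder in these classes therefore does not produce logarithmic
confinement without chiral symmetry breaking. Corrections in $1/N$, and
disorder that itself breaks the chiral symmetry, are outside the scope
of these results.

\end{document}
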